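\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\tO}{\widetilde O}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title[Sharp bounds for KGMP systems]{Sharp a priori bounds for critical Klein-Gordon-Maxwell-Proca systems in $4$-dimensional closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the positive solutions of the critical static Klein-Gordon-Maxwell-Proca system on a closed $4$-manifold have bounded energy if and only if $m_0^2\le\omega^2+\frac16S_g$ everywhere, and we determine all stable phases. At the threshold phase, uniform $C^{2,\theta}$-bounds hold below an explicit critical charge and fail above it.
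\end{abstract}

\maketitle

The Klein-Gordon-Maxwell-Proca equations couple a charged scalar field to a massive vector field. Their electrostatic standing waves solve an elliptic system. When the space has dimension four and the nonlinearity is cubic, both equations of this system are critical. This paper is concerned with the frequencies at which such waves obey a priori bounds.

\medskip Throughout, $(M,g)$ is a smooth closed connected Riemannian $4$-manifold with scalar curvature $S_g$, and $\Delta_g=-\mathrm{div}_g\nabla$. Given a charge $q>0$, masses $m_0,m_1>0$ and a phase $\omega\in(-m_0,m_0)$, the system is
\begin{equation}\label{Syst}
\begin{cases}
\Delta_gu+m_0^2u=u^3+\omega^2(qv-1)^2u\\
\Delta_gv+(m_1^2+q^2u^2)v=qu^2 .
\end{cases}
\end{equation}
We write $\cS(\omega)$ for the set of its smooth positive solutions $(u,v)$, and
$$\widehat\cS(\omega)=\bigcup_{|\omega|\le|\omega'|<m_0}\cS(\omega').$$
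As in \cite{HT}, an MPT solution is a solution given by the mountain pass lemma for the reduced functional (see Section \ref{SecEx}). Our starting point is \cite[Theorem 0.3]{HT}.

\begin{thm}[Hebey and Truong \cite{HT}]\label{ThmHT}
If $m_0^2<\omega^2+\frac16S_g$ at some point, then \eqref{Syst} has a smooth positive MPT solution. If the inequality holds at every point, then $\widehat\cS(\omega)$ is bounded in $C^{2,\theta}$ for all $\theta\in(0,1)$.
\end{thm}

Druet, Hebey and V\'etois \cite{DHV2} later proved compactness for sequences \emph{of bounded energy} when $m_0^2-\omega^2$ is outside the range of $\frac16S_g$, and showed that their set of phases is maximal on the round sphere. For $\omega=0$ the first equation decouples, and V\'etois and Wang \cite{VW} constructed solutions of unbounded energy for it on the round sphere when $m_0^2>\frac16S_g$. Our first result gives the exact condition for energy bounds, on every manifold and for all values of the parameters.

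\begin{thm}[Energy bounds]\label{Thm1}
The following are equivalent:
\begin{itemize}
\item[(a)] $m_0^2\le\omega^2+\frac16S_g$ everywhere in $M$;
\item[(b)] $\widehat\cS(\omega)$ is bounded in $H^1\times H^1$;
\item[(c)] $\cS(\omega)$ is bounded in $H^1\times H^1$.
\end{itemize}
If (a) fails, then for every large integer $N$ there is $(u_N,v_N)\in\cS(\omega)$ with $\int_Mu_N^4dv_g=\frac{32\pi^2}{3}N+o(1)$ as $N\to\infty$.
\end{thm}

The charge plays no role in this statement. It does play one for pointwise bounds in the equality case. Set
$$\lambda=m_0^2-\omega^2,\qquad\phi=\lambda-\tfrac16S_g,\qquad P=\Delta_g+\lambda,$$
and let $\Gamma$ be $4\pi^2$ times the Green's function of $P$. Fix a positive function $\Lambda_x(y)$, smooth in $M\times M$, with $\Lambda_x(\exp_x\xi)=1+\frac14(\mathrm{Rc}_g-\frac16S_gg)(\xi,\xi)$ for small $\xi$. Let $g_x=\Lambda_x^2g$ and $r=d_{g_x}(x,\cdot)$. The \emph{mass} $A(x)$ is defined by
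\begin{equation}\label{Mass}
\Gamma(x,\cdot)=\Lambda_x\Bigl(r^{-2}+\tfrac12\phi(x)\ln r+A(x)+O(r|\ln r|)\Bigr)\quad\hbox{as }r\to0 .
\end{equation}
It competes with the electrostatic self-energy of a bubble, which is measured by
\begin{equation}\label{Kappa}
\kappa(q)=\frac{q^2}{2}\sum_{k=1}^\infty\frac{2k+1}{k(k+1)\bigl(k(k+1)+2q^2\bigr)} .
\end{equation}
The function $\kappa$ is an increasing bijection of $[0,\infty)$.

\begin{thm}[The threshold phase]\label{Thm2}
Assume $m_0^2=\omega^2+\frac16\min_MS_g$, and let $\Sigma$ be the set of minimum points of $S_g$.
\begin{itemize}
\item[(a)] If $A>\kappa(q)\omega^2$ on $\Sigma$, then $\widehat\cS(\omega)$ is bounded in $C^{2,\theta}$ for all $\theta\in(0,1)$.
\item[(b)] If at some $x_0\in\Sigma$ either $A(x_0)<\kappa(q)\omega^2$, or $A(x_0)=\kappa(q)\omega^2$ and $\nabla A(x_0)\ne0$, then $\widehat\cS(\omega)$ is unbounded in $L^\infty$.
\end{itemize}
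\end{thm}

The same quantity extends the existence part of Theorem \ref{ThmHT}.

\begin{thm}[Existence in the equality case]\label{Thm3}
If $m_0^2=\omega^2+\frac16S_g(x)$ and $A(x)>\kappa(q)\omega^2$ at some $x\in M$, then \eqref{Syst} has a smooth positive MPT solution for the phase $\omega$ and for all nearby phases.
\end{thm}

We point out two consequences.

\medskip (i) \emph{The critical charge.} In the setting of Theorem \ref{Thm2}, $A>0$ on $\Sigma$ unless $(M,g)$ is a round sphere, in which case $A\equiv0$ (Lemma \ref{LemPos}). For $\omega\neq0$ define $q_\star$ by $\kappa(q_\star)\omega^2=\min_\Sigma A$. Then, whatever $m_1$ is, the $C^{2,\theta}$-bounds hold for $q<q_\star$ and fail for $q>q_\star$. On the standard $\R P^4$, for instance, $A\equiv\frac14$ and $4(m_0^2-2)\kappa(q_\star)=1$. We do not decide the case where $q=q_\star$ and $\nabla A$ vanishes at all the minimum points of $A|_\Sigma$. This is the only case in which the $C^{2,\theta}$-boundedness of $\widehat\cS(\omega)$ is left open.

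\medskip (ii) \emph{Stable phases.} Call $\omega$ stable if every sequence $(u_\alpha,v_\alpha)\in\cS(\omega_\alpha)$ with $\omega_\alpha\to\omega$ has a subsequence converging in $C^2$. No energy bound is assumed. Here the answer is complete.

\begin{cor}\label{Cor}
A phase $\omega$ is stable if and only if either $m_0^2<\omega^2+\frac16\min_MS_g$, or $\omega=0$, $m_0^2=\frac16\min_MS_g$ and $(M,g)$ is not a round sphere.
\end{cor}

In dimension three, bounds and resonant states were obtained by Druet and Hebey \cite{DH} and Hebey and Wei \cite{HW}. For scalar equations in dimension four, the role of the mass in one-bubble constructions is known from Esposito, Pistoia and V\'etois \cite{EPV} and Robert and V\'etois \cite{RV}. The use of the number of peaks as a large parameter comes from Wei and Yan \cite{WY}, and was applied on spheres by Chen, Wei and Yan \cite{CWY} and in \cite{VW}. These three papers rely on symmetries. Yang and Zhang \cite{YZ} recently dispensed with symmetry for the critical Neumann problem in dimensions $n\ge7$, by a degree argument. Our construction instead minimizes the principal eigenvalue of an interaction matrix. Such eigenvalues go back to Bahri, Li and Rey \cite{BLR}, and comparisons between $N$ and $N+1$ peaks appear in Ao and Wei \cite{AW}.

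\medskip Section \ref{SecBub} contains the computations for one bubble. In Section \ref{SecEx} we carry out a finite-dimensional reduction and prove Theorem \ref{Thm3}. The unbounded families are constructed in Section \ref{SecBlow}, and the a priori bounds are proved in Section \ref{SecAp}.

\section{The mass and the self-energy of a bubble}\label{SecBub}

With $z=qv$, the system reads
\begin{equation}\label{Syst2}
Pu+\omega^2z(2-z)u=u^3,\qquad\Delta_gz+m_1^2z=q^2(1-z)u^2,
\end{equation}
and $0\le z\le1$ by the maximum principle. All constants below are uniform for $\lambda$ in a compact subset of $(0,m_0^2]$. We write $\|\cdot\|_s$ for the $L^s$-norm and $\Delta$ for the nonnegative Euclidean Laplacian.

The Ricci curvature of $g_x$ vanishes at $x$. Hence $S_{g_x}=O(r)$, and the volume density of $g_x$ in normal coordinates is $1+O(r^3)$. With $X=r\partial_r$, the function $J=\mathrm{div}_{g_x}X-4$ is smooth near the diagonal and is $O(r^3)$. For radial functions,
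\begin{equation}\label{Radial}
\Delta_gf(r)=(\Delta f)(r)+O\bigl(r|f'|+r^2|f''|\bigr).
\end{equation}
We have $cd^{-2}\le\Gamma\le Cd^{-2}$, where $d=d_g(x,y)$. Hadamard's construction \cite[\S17.4]{Hor} gives $\Gamma=a_0d^{-2}+a_1\ln d+a_2$ near the diagonal. The $a_k$ are smooth in $(\lambda,x,y)$, with $a_0(x,\exp_x\xi)=1+\frac1{12}\mathrm{Rc}_g(\xi,\xi)+O(|\xi|^3)$ and $a_1(x,x)=\frac12\phi(x)$. Since $r^2=d^2(1+\frac23(\Lambda_x-1))+O(d^5)$, this yields \eqref{Mass} with $A(x)=a_2(x,x)+\frac1{72}S_g(x)$. Thus $A$ is smooth in $(\lambda,x)$, and the remainder in \eqref{Mass} has gradient $O(|\ln r|)$.

\begin{lem}\label{LemPos}
Assume $\max_M\phi=0$. If $(M,g)$ is a round sphere, then $A\equiv0$. Otherwise $A>0$ on $\Sigma=\{\phi=0\}$.
\end{lem}

\begin{proof}
Here $S_g\geq 6\lambda>0$. Let $\Gamma_0$ and $A_0$ be the analogues of $\Gamma$ and $A$ for $\Delta_g+\frac16S_g$. By the positive mass theorem of Schoen and Yau (see \cite{LP}), $A_0(x)\ge0$, with equality exactly when $(M,g)$ is conformal to the sphere. For $x\in\Sigma$, the function $P(\Gamma-\Gamma_0)(x,\cdot)=-\phi\Gamma_0(x,\cdot)$ is bounded and nonnegative. So $A(x)\ge A_0(x)$, with equality exactly when $\phi\equiv0$. Finally, by Obata's theorem, a metric of constant scalar curvature conformal to the sphere is round.
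\end{proof}

Let $U_\delta(r)=\sqrt8\,\delta/(\delta^2+r^2)$ and $U=U_1$. In $\R^4$,
$$\Delta U=U^3,\qquad\int U^3=4\sqrt8\,\pi^2,\qquad E_0:=\frac14\int U^4=\frac{8\pi^2}3 .$$

\begin{lem}\label{LemZ}
The equation $\Delta Z=q^2(1-Z)U^2$ has a unique solution in $\R^4$ tending to $0$ at infinity. It is radial, $|Z|+r|Z'|+r^2|Z''|\le C(1+r^2)^{-1}\ln(2+r)$, and
\begin{equation}\label{IdZ}
\int_{\R^4}ZU^2=-\int_{\R^4}Z(2-Z)U(XU+U)=32\pi^2\kappa(q).
\end{equation}
\end{lem}

\begin{proof}
Uniqueness follows from the maximum principle. In the variable $t=r^2/(1+r^2)$, the equation for $Y=1-Z$ is
$$t(1-t)Y_{tt}+2(1-t)Y_t-2q^2Y=0 .$$
We take for $Y$ the multiple of ${}_2F_1(a,b;2;t)$ which equals $1$ at $t=1$, where $a+b=1$ and $ab=2q^2$. Let $\tau=1-t=(1+r^2)^{-1}$. By \cite[15.3.11]{AS},
$$Y=1+2q^2\tau(\ln\tau+D)+O(\tau^2|\ln\tau|),$$
and the expansion can be differentiated. Here, $\psi$ being the digamma function,
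$$D=\psi(1+a)+\psi(1+b)-\psi(1)-\psi(2)=\sum_{k\ge1}\Bigl(\frac{2k+1}{k(k+1)}-\frac{2k+1}{(k+a)(k+b)}\Bigr)=4\kappa(q).$$
The decay estimates follow. Integrating the equation, we get as $r\to\infty$
$$\int_{B_0(r)}YU^2=2\pi^2q^{-2}r^3\partial_rY=-8\pi^2(\ln\tau+D+1)+o(1),$$
while $\int_{B_0(r)}U^2=-8\pi^2(\ln\tau+1)+o(1)$. Hence $\int ZU^2=8\pi^2D$.

Next, $(\Delta+q^2U^2)XZ=2q^2(1-Z)U(XU+U)$ and $(\Delta+q^2U^2)Z=q^2U^2$. Therefore
$$2\int Z(1-Z)U(XU+U)=\int U^2XZ=-2\int ZU(XU+U)-2\int ZU^2,$$
which completes the proof of \eqref{IdZ}.
\end{proof}

Fix a small $r_0>0$ and a cutoff $\chi$ with $\chi(r)=1$ for $r\le r_0$ and $\chi(r)=0$ for $r\ge2r_0$. Define
$$B_{x,\delta}=\Lambda_x\chi(r)U_\delta(r),\qquad W_{x,\delta}=P^{-1}(B_{x,\delta}^3)>0 .$$
The symbol $\partial$ stands for any of five normalized derivatives: $\delta\partial_\delta$, and $\delta$ times the derivatives in $x$ along an orthonormal frame.

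\begin{lem}\label{LemW}
Uniformly in $x$, the functions $B=B_{x,\delta}$ and $W=W_{x,\delta}$ satisfy $\|W-B\|_\infty=O(\delta|\ln\delta|)$, $\|\partial(W-B)\|_{H^1}=O(\delta)$, $\int_MB^4=4E_0+O(\delta^3)$, and
$$\int_MB^3(W-B)=16\pi^2\delta^2\bigl(\phi(x)(\ln\delta+1)+2A(x)\bigr)+O(\delta^3\ln^2\delta).$$
\end{lem}

\begin{proof}
The estimate of $\int B^4$ follows from $B^4dv_g=(\chi U_\delta)^4dv_{g_x}$. Set $\psi_\delta=(W-B)/(\sqrt8\delta)$ and $\psi_0=\Gamma(x,\cdot)-\Lambda_x\chi r^{-2}$. By the conformal covariance of $\Delta_g+\frac16S_g$, for $r\le r_0$ and $\delta\ge0$,
\begin{equation}\label{EqPsi}
P\psi_\delta=-\frac{\phi\Lambda_x+\frac16\Lambda_x^3S_{g_x}}{\delta^2+r^2}-\frac{2\Lambda_x^3J}{(\delta^2+r^2)^2}.
\end{equation}
For $r\ge r_0$, $P\psi_\delta$ is smooth in $(x,y,\delta^2)$. Thus $|P\partial(W-B)|\le CU_\delta(r)$, which is $O(\delta)$ in $L^{4/3}$. This gives the $H^1$-estimate.

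The function $\Theta(r)=\frac12\ln(1+r^{-2})+\frac1{2r^2}\ln(1+r^2)$ solves $\Delta\Theta=\frac2{r^2}-\frac2{1+r^2}$. The first numerator in \eqref{EqPsi} is $\phi(x)+O(r)$, so by \eqref{Radial}
$$\Bigl|P\Bigl(\psi_\delta-\psi_0-\tfrac12\phi(x)\chi\Theta(r/\delta)\Bigr)\Bigr|\le\frac{C\delta^2|\ln\delta|}{r(\delta^2+r^2)} .$$
The convolution of the right-hand side with $d^{-2}$ is $O(\delta|\ln\delta|)$. With \eqref{Mass} we obtain that $\psi_\delta$ is bounded for $r\geq r_0$, and that for $r\le2r_0$
$$\psi_\delta=A(x)+\tfrac12\phi(x)\bigl(\ln r+\Theta(r/\delta)\bigr)+O\bigl(r|\ln r|+\delta|\ln\delta|\bigr).$$
The two remaining claims follow, because $\int_{\R^4}U^3(\ln r+\Theta)=\int_{\R^4}U^3$.
\end{proof}

\section{Existence theory}\label{SecEx}

We give $H^1$ the norm $\|u\|^2=\int_M(|\nabla u|^2+\lambda u^2)$. Following Benci and Fortunato \cite{BF}, we solve the second equation by $z(u)=(\Delta_g+m_1^2+q^2u^2)^{-1}(q^2u^2)$ and set
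$$I(u)=\frac12\|u\|^2-\frac14\int_Mu^4+\omega^2\mathcal C(u),\qquad\mathcal C(u)=\frac12\int_Mz(u)u^2 .$$
By \cite[Lemma 2.1]{HT}, $0\le z(u)\le1$ and $D\mathcal C(u)\varphi=\int z(2-z)u\varphi$. So critical points of $I$ solve \eqref{Syst2}. The operator $\Delta_g+m_1^2+q^2u^2:H^1\to H^{-1}$ is a polynomial in $u$, and its inverse is bounded independently of $u$. Hence $I$ is smooth, and each of its differentials is bounded by a polynomial in $\|u\|$. Testing the equations for $z$ and $Dz(u)\varphi$ gives $\|z\|\le C\|u^2\|_{4/3}$ and $\|Dz(u)\varphi\|\le C\|u\|_2\|\varphi\|$. Consequently
\begin{equation}\label{EstC}
\|D\mathcal C(u)\|\le C\|u^2\|_{4/3}\|u\|_2,\qquad\|D^2\mathcal C(u)\|\le C\bigl(\|u^2\|_{4/3}+\|u\|_2^2\bigr).
\end{equation}

Let $\ell$ be large and $\eps=e^{-\ell}$. We consider configurations $(x,t)\in M^N\times\R^N$ with
\begin{equation}\label{Adm}
1\le N\le\ell^2,\qquad d_g(x_i,x_j)>1/\ell\ \hbox{ for }i\ne j,\qquad\ell<t_i<2\ell .
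\end{equation}
We write $\tO(\eps^k)$ for a quantity bounded by $C\ell^C\eps^k$ uniformly in \eqref{Adm}. In particular, powers of $N$ are absorbed in this notation. Put $\delta_i=e^{-t_i}$, $B_i=B_{x_i,\delta_i}$, $W_i=W_{x_i,\delta_i}$, $W=\sum W_i$, and
\begin{equation}\label{DefQ}
\begin{gathered}
\phi_i=\phi(x_i),\qquad a_{ii}=\phi_i+2A(x_i)-2\kappa(q)\omega^2,\qquad a_{ij}=2\Gamma(x_i,x_j)\ \ (i\neq j),\\
Q(x,t)=\sum_i\phi_it_i\delta_i^2-\sum_{i,j}a_{ij}\delta_i\delta_j .
\end{gathered}
\end{equation}

\begin{lem}\label{LemExp}
$\|\nabla I(W)\|=\tO(\eps^2)$ and $I(W)=NE_0+8\pi^2Q+\tO(\eps^3)$.
\end{lem}

\begin{proof}
Let $D_i$ be the ball of center $x_i$ and radius $1/(4\ell)$, and $\bar B_i=B_i\mathbf 1_{D_i}$. The $\bar B_i$ have disjoint supports. By Lemma \ref{LemW} and direct integration,
\begin{equation}\label{Basic}
\|B_i-\bar B_i\|_\infty+\Bigl\|W-\sum_j\bar B_j\Bigr\|_\infty+\|B_i\|_2+\|B_i^2\|_{4/3}=\tO(\eps).
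\end{equation}
Hence $\|W^2-\sum\bar B_i^2\|_2$ and $\|W^3-\sum B_i^3\|_{4/3}$ are $\tO(\eps^2)$. Since $PW=\sum B_i^3$, the first claim follows from \eqref{EstC}.

We have $\|W\|^2=\sum\int B_i^3W$. Expanding $W^4$ around $B_i$ in each $D_i$ gives $\int W^4=\sum\int(B_i^4+4B_i^3(W-B_i))+\tO(\eps^4)$. So
$$\frac12\|W\|^2-\frac14\int W^4=\sum_i\Bigl(\frac14\int B_i^4-\frac12\int B_i^3(W_i-B_i)-\frac12\sum_{j\ne i}\int B_i^3W_j\Bigr)+\tO(\eps^4).$$
The first two integrals are given by Lemma \ref{LemW}. For the third, note that $\int\bar B_i^3=4\sqrt8\pi^2\delta_i+\tO(\eps^2)$, that $\int\bar B_i^3d_g(x_i,\cdot)=O(\eps^2)$, and that $|\nabla\Gamma|\le C\ell^3$ on $D_i\times D_j$. Green's formula then gives
$$\int B_i^3W_j=32\pi^2\Gamma(x_i,x_j)\delta_i\delta_j+\tO(\eps^3).$$

It remains to compute $\mathcal C(W)$. Let $r_i=d_{g_{x_i}}(x_i,\cdot)$, $Z_i=\chi(r_i)Z(r_i/\delta_i)$ and $\tilde z=\sum Z_i$. By Lemma \ref{LemZ} and \eqref{Radial}, $Z_i=\tO(\eps^2)$ outside $D_i$, and
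$$(\Delta_g+m_1^2)Z_i=q^2(1-Z_i)\bar B_i^2+\tO(\eps^2)\,r_i^{-2}.$$
Since $r_i^{-2}\in L^{4/3}$, it follows that $(\Delta_g+m_1^2+q^2W^2)(\tilde z-z(W))$ is $\tO(\eps^2)$ in $L^{4/3}$. Thus $\|\tilde z-z(W)\|_4=\tO(\eps^2)$, and by \eqref{Basic} and \eqref{IdZ},
$$\mathcal C(W)=\frac12\sum_i\int Z_i\bar B_i^2+\tO(\eps^3)=16\pi^2\kappa(q)\sum_i\delta_i^2+\tO(\eps^3).$$
Adding these expansions proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm3}]
Take $N=1$, $x_1=x$ and $t_1=\ell+1$, and let $f(s)=I(sW)$. Since $0\le\mathcal C(sW)\le s^2\|W\|_2^2$, we have $f(s)=(2E_0+o(1))s^2-(E_0+o(1))s^4$ as $\ell\to\infty$, uniformly in $s\geq0$. So $f$ attains its maximum near $1$. Moreover $f'(1)=\tO(\eps^2)$, $f''(1)\to-8E_0$, and $f'''$ is bounded near $1$. Therefore, for large $\ell$,
$$\max_{s\ge0}I(sW)=E_0-16\pi^2\bigl(A(x)-\kappa(q)\omega^2\bigr)\delta_1^2+\tO(\eps^3)<E_0 .$$
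With $W$ fixed, this strict inequality persists for nearby phases. By \cite[Section 2]{HT}, a smooth positive MPT solution exists as soon as some nonnegative $u_0\not\equiv0$ satisfies $\max_sI(su_0)<E_0$. (There $E_0$ is written $1/(4K_4^4)$, with $K_4$ the sharp Sobolev constant.)
\end{proof}

The next lemma is a Lyapunov--Schmidt reduction which is uniform in $N$.

\begin{lem}\label{LemRed}
For large $\ell$ there is a smooth map $w(x,t)\in H^1$ on \eqref{Adm}, with $\|w\|=\tO(\eps^2)$, such that $F=(I(W+w)-NE_0)/(8\pi^2)$ has the following properties.
\begin{itemize}
\item[(a)] If $\ell+2\le t_i\le2\ell-2$ for all $i$, then $F-Q$ and its first two differentials in $t$ are bounded by $e^{-5\ell/2}$.
\item[(b)] At a critical point of $F$, the function $u=W+w$ satisfies $(u,z(u)/q)\in\cS(\omega)$, $\int u^4=4NE_0+\tO(\eps^2)$ and $\|u\|_2=\tO(\eps)$.
\end{itemize}
\end{lem}

\begin{proof}
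Let $\Pi_i$ be the orthogonal projection onto the span of the five functions $\partial W_i$, and $\Pi$ the projection onto the sum of these spans. Let $T_i\varphi=P^{-1}(3\bar B_i^2\varphi)$. These operators are self-adjoint and uniformly bounded. By \eqref{EstC} and \eqref{Basic},
$$L:=D^2I(W)=1-\sum T_i+\tO(\eps).$$
Since $\Gamma\le C\ell^2$ on $D_i\times D_j$, \eqref{Basic} gives $T_iT_j=\tO(\eps^2)$ for $i\ne j$. Since $P\partial W_i=3B_i^2\partial B_i$, Lemma \ref{LemW} gives $(1-T_i)\partial W_i=\tO(\eps)$. The Gram matrix of the five $\partial W_i$ tends to its Euclidean counterpart, which is invertible. Hence $\Pi_i=T_i\Pi_i+\tO(\eps)=\Pi_iT_i+\tO(\eps)$. With $S_i=T_i-\Pi_i$, we deduce that for $i\neq j$
$$\Pi_i\Pi_j,\quad S_iS_j,\quad\Pi-\sum\Pi_k,\quad L\Pi\quad\hbox{are all }\tO(\eps).$$
In particular, the Gram matrix of all the $\partial W_i$ has a uniformly bounded inverse.

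The operators $1-S_i$ have uniformly bounded inverses. Otherwise there are unit vectors $\varphi$ with $(1-S_i)\varphi\to0$ along a sequence $\ell\to\infty$. Applying $\Pi_i$ gives $\Pi_i\varphi\to0$, and so $(1-T_i)\varphi\to0$. After rescaling at $(x_i,\delta_i)$, a weak limit of $\varphi$ solves $\Delta\varphi_\infty=3U^2\varphi_\infty$ in $\dot H^1(\R^4)$, and is orthogonal to $XU+U$ and to the partial derivatives of $U$. These five functions span the space of solutions \cite{BE}, so $\varphi_\infty=0$. Then $\langle T_i\varphi,\varphi\rangle\to0$, a contradiction.

Now let $R_j=S_j(1-S_j)^{-1}$. Then
$$\Bigl(1-\sum S_i\Bigr)\Bigl(1+\sum R_j\Bigr)=1-\sum_{i\ne j}S_iR_j=1+\tO(\eps).$$
So the self-adjoint operator $1-\sum S_i$ has an inverse of norm $O(N)$. Consider
$$\mathcal G(w)=(1-\Pi)\nabla I(W+w)+\Pi w .$$
We have $\mathcal G(0)=\tO(\eps^2)$, $D\mathcal G(0)=1-\sum S_i+\tO(\eps)$, and $D^2\mathcal G=\tO(1)$ on the unit ball. By the contraction principle, $\mathcal G$ has a unique zero $w$ with $\|w\|\le\eps$. It is smooth in $(x,t)$, and $\|w\|=\tO(\eps^2)$. Lemma \ref{LemExp} gives $F-Q=\tO(\eps^3)$.

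The $t$-differentials of any fixed order of $W$, $\Pi$ and $\mathcal G$ are $\tO(1)$. By implicit differentiation, so are those of $w$, and hence those of $F-Q$. If $|f|\le a$ and $|f^{(20)}|\le b$ on $[-1,1]$, with $a\le b$, then $|f'(0)|+|f''(0)|\le Ca^{9/10}b^{1/10}$ by the Landau--Kolmogorov inequality. Applying this along unit directions in $t$ gives the bound $\tO(\eps^{27/10})$, and (a) follows.

At a critical point of $F$, the vector $k=\nabla I(u)$ lies in the range of $\Pi$ and satisfies $\langle k,\partial W_i+\Pi\partial w\rangle=0$ for all $5N$ normalized derivatives. Differentiating $\Pi w=0$ gives $\Pi\partial w=-(\partial\Pi)w=\tO(\eps^2)$. The bound on the Gram matrix forces $k=0$. Testing the equation with $u^-=\max(-u,0)\le|w|$ gives $\|u^-\|^2\le C\|w\|_4^2\|u^-\|^2$, so $u\ge0$. By Brezis--Kato regularity and the strong maximum principle, $u$ and $z(u)$ are smooth and positive. The two estimates in (b) follow from the proof of Lemma \ref{LemExp}.
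\end{proof}

\section{Blowing-up solutions}\label{SecBlow}

We begin with the threshold phase, where one bubble is enough.

\begin{proof}[Proof of Theorem \ref{Thm2}(b)]
For small $s>0$ we use the phase $\omega_s=(\omega^2+s)^{1/2}$ and $N=1$. Then $\phi$ is replaced by $\phi_s=\phi-s\le-s$, and
$$Q=e^{-2t}\phi_s(x)\bigl(t-\nu(x)\bigr),\qquad\nu=1+\frac{2(\kappa(q)\omega^2-A)+O(s)}{s-\phi},$$
where $\nu=a_{11}/\phi_s$ is smooth on $M$. Let $\bar\nu=\max_M\nu$. In the first case of (b) we evaluate $\nu$ at $x_0$. In the second we evaluate it at $\exp_{x_0}(-\sqrt s\,\nabla A(x_0))$, where $\phi=O(s)$. In both cases $\bar\nu\ge cs^{-1/2}$. Thus $\bar\nu\to\infty$ as $s\to0$, and $|\phi_s|\ge c\bar\nu^{-2}$.

We apply Lemma \ref{LemRed} with $\ell=\frac9{10}\bar\nu$. Let $\cK=\{\nu\ge\bar\nu-\ln^2\bar\nu\}$. For $x\in\cK$ and $t\in[\nu(x),\nu(x)+\frac34]$, the error $e^{-9\bar\nu/4}$ is negligible compared with $|\phi_s|e^{-2t}$. Hence $\partial_t^2F>0$ on this interval, and $\partial_tF$ changes sign in it. So $F(x,\cdot)$ has a unique minimum point there, which is interior and smooth in $x$. The minimum value is
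$$V(x)=-\bigl(\tfrac1{2e}+o(1)\bigr)|\phi_s(x)|e^{-2\nu(x)}.$$
Where $\nu=\bar\nu$ we have $V\ge-Ce^{-2\bar\nu}$. Where $\nu=\bar\nu-\ln^2\bar\nu$ we have $e^{2\bar\nu}V\to-\infty$ uniformly. Therefore $V$ attains its maximum at an interior point of $\cK$, and $F$ has a critical point. We obtain elements of $\cS(\omega_s)\subset\widehat\cS(\omega)$ with $\int u_s^4\to4E_0$ and $\|u_s\|_2\to0$. Hence $\|u_s\|_\infty\to\infty$.
\end{proof}

In the rest of this section $\omega$ is fixed, $\phi$ is positive somewhere, and $N$ is large. Let $\mathcal X_N$ be the set of $N$-tuples of distinct points of $\{\phi>0\}$. With the notation \eqref{DefQ}, define
$$\nu(x)=\max_{\xi\in\R^N\setminus\{0\}}\frac{\sum a_{ij}\xi_i\xi_j}{\sum\phi_i\xi_i^2},\qquad\nu_N=\inf_{\mathcal X_N}\nu,\qquad\cK_N=\{x\in\mathcal X_N:\nu(x)\le\nu_N+\ln^2N\}.$$
We have $|a_{ii}|\le C$ and $a_{ij}\ge\gamma>0$ for $i\ne j$. By the Perron--Frobenius theorem, there is a unique positive vector $p=p(x)$ with $\sum p_i=1$ and $\sum_ja_{ij}p_j=\nu\phi_ip_i$, and both $\nu$ and $p$ are smooth in $x$. For $f\in\R^N$ let $\bar f=\sum p_if_i$ and $\Var f=\sum p_i(f_i-\bar f)^2$. Then
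\begin{equation}\label{Dir}
\begin{split}
\cD(f)&:=\nu\sum_i\phi_ip_i^2f_i^2-\sum_{i,j}a_{ij}p_ip_jf_if_j\\
&=\frac12\sum_{i\ne j}a_{ij}p_ip_j(f_i-f_j)^2\ge\gamma\Var f .
\end{split}
\end{equation}
The key fact is that $p$ is spread out whenever $x$ almost minimizes $\nu$.

\begin{lem}\label{LemPF}
There are $c,C>0$ such that, for all large $N$, we have $cN\le\nu_N\le CN$, and every $x\in\cK_N$ satisfies
$$c/N\le p_i\le N^{-c},\qquad\phi_i\ge1/N,\qquad d_g(x_i,x_j)\ge cN^{-1/2}\quad(i\ne j).$$
In particular, $\cK_N$ is compact.
\end{lem}

\begin{proof}
\emph{Step 1: first bounds.} Testing with $\xi=(1,\dots,1)$ gives $\nu_N\ge cN$. Fix a closed ball $\mathcal B\subset\{\phi>0\}$. For $N$ points of a grid of mesh $cN^{-1/4}$ in $\mathcal B$ we have $\sum_j|a_{ij}|\le CN$, so $\nu_N\le CN$. Now let $x\in\cK_N$. Testing with $e_i+e_j$ gives $a_{ij}\le CN$, and hence the bound on the distances. The eigenvalue equation gives
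\begin{equation}\label{Low}
(\nu\phi_i-a_{ii}+\gamma)p_i\ge\gamma ,
\end{equation}
so $p_i\ge c/N$.

\smallskip\emph{Step 2: adding a point.} We claim that $\nu_{N+1}\le\nu_N+C_1$ for all large $N$. Take $x$ with $\nu(x)\le\nu_N+1$. At least half of the indices satisfy $p_i\le2/N$. Their total $p$-mass is at least $c$, and by \eqref{Low} they satisfy $\phi_ip_i\ge c/N$. Summing $p_i\bar f^2\le2p_if_i^2+2p_i(f_i-\bar f)^2$ over these indices, we get
$$\bar f^2\le C\Bigl(N\sum\phi_ip_i^2f_i^2+\Var f\Bigr).$$
Let $b_j=2\Gamma(y,x_j)$. Averaging over the points $y\in\mathcal B$ at distance at least $1/N$ from all the $x_j$, we find one with $\sum p_jb_j\le C$ and $\sum p_jb_j^2\le C\ln N$. Then
$$\Bigl(\sum b_jp_jf_j\Bigr)^2\le C\bigl(\bar f^2+\ln N\Var f\bigr)\le C\Bigl(N\sum\phi_ip_i^2f_i^2+\ln N\,\cD(f)\Bigr).$$
Consider the configuration $(x,y)$ and a constant $K>0$. At $\xi=(p_1f_1,\dots,p_Nf_N,\eta)$, the form $(\nu(x)+K)\sum\phi_i\xi_i^2-\sum a_{ij}\xi_i\xi_j$ is at least
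$$\cD(f)+K\sum\phi_ip_i^2f_i^2+cN\eta^2-2\eta\sum b_jp_jf_j .$$
By the previous inequality, this is nonnegative if $K$ is a large constant and $N$ is large. So $\nu_{N+1}\le\nu(x)+K$, which proves the claim.

\smallskip\emph{Step 3: removing points.} Let $x\in\cK_N$ and $\tau\ge2/N$, and set $E_\tau=\{j:p_j>\tau\}$. Then $|E_\tau|\le N/2$. For $i\notin E_\tau$, with $\gamma_1=\gamma/\max\phi$,
$$\sum_{j\notin E_\tau}a_{ij}p_j\le\Bigl(\nu(x)-\frac{\gamma_1}\tau\sum_{j\in E_\tau}p_j\Bigr)\phi_ip_i .$$
Pairing this with the positive eigenvector of the configuration $(x_i)_{i\notin E_\tau}$ shows that the bracket is at least $\nu_{N-|E_\tau|}$. By Step 2,
$$\gamma_1\sum_{j\in E_\tau}p_j\le\tau\bigl(C_1|E_\tau|+\ln^2N\bigr).$$
Let $\beta=\gamma_1/(2C_1)$, $T=N^{-1/2}$ and $\hat p_j=\min(p_j,T)$. Multiplying by $\tau^{\beta-1}$ and integrating over $[2/N,T]$, we obtain
$$2C_1\Bigl(\sum p_j\hat p_j^{\,\beta}-(2/N)^\beta\Bigr)\le C_1\sum p_j\hat p_j^{\,\beta}+T^{1+\beta}\ln^2N .$$
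Hence any $p_j\ge T$ satisfies $p_j\le2(2N^{-1/2})^\beta+C_1^{-1}N^{-1/2}\ln^2N$. This proves $p_i\le N^{-c}$ for all $i$. Then \eqref{Low} gives $\phi_i\ge1/N$.
\end{proof}

\begin{proof}[Proof of the last assertion of Theorem \ref{Thm1}]
We apply Lemma \ref{LemRed} with $\ell=\frac9{10}\nu_N$. We use the coordinates $(x,\sigma,\zeta)$ defined by $\delta_i=e^{-\sigma}\zeta_i$ and $\sum\zeta_i=1$, and we put $f_i=\zeta_i/p_i(x)$, so that $\bar f=1$. We work in the region
$$x\in\cK_N,\qquad|\sigma-\nu_N|\le\ln^2N,\qquad\tfrac12\le f_i\le\tfrac32 .$$
By Lemma \ref{LemPF}, this region lies where Lemma \ref{LemRed}(a) applies, and the error there is $e^{-9\nu_N/4}$. By \eqref{Dir},
\begin{equation}\label{QD}
e^{2\sigma}Q=\cD(f)+\sum_i\phi_i\zeta_i^2\bigl(\sigma-\nu(x)-\ln\zeta_i\bigr).
\end{equation}
Since $c/N\le p_i\le N^{-c}$, the function $\mathcal E=e^{2\sigma}F-\cD$ satisfies, uniformly as $N\to\infty$,
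$$\partial_{f_i}\mathcal E=o(p_i),\qquad D_f^2\mathcal E(\eta,\eta)=o\Bigl(\sum p_i\eta_i^2\Bigr).$$

We first minimize in $f$ for fixed $(x,\sigma)$. By \eqref{Dir}, $F$ has a positive definite Hessian on the convex set $\{\bar f=1,\ \frac12\le f_i\le\frac32\}$, so the minimizer is unique. Let $f_i$ and $f_k$ be its largest and smallest entries. Then
$$p_i^{-1}\partial_{f_i}\cD=2\sum_{j\neq i}a_{ij}p_j(f_i-f_j)\ge2\gamma(f_i-1),\qquad p_k^{-1}\partial_{f_k}\cD\le2\gamma(f_k-1).$$
If $f_i-f_k\ge\frac12$, then $F$ would decrease in the admissible direction $e_k/p_k-e_i/p_i$. So $f_i-f_k<\frac12$, and the minimizer is interior. By the implicit function theorem it is smooth in $(x,\sigma)$. Let $V(x,\sigma)$ be the minimum value. Every interior critical point of $V$ gives a critical point of $F$.

We now maximize $V$ over the compact set $\cK_N\times\{|\sigma-\nu_N|\le\ln^2N\}$. Take $x$ with $\nu(x)=\nu_N$, and $\sigma=\nu_N+1$. Since $\cD\ge0$, $\zeta_i\le1$ and $\sum\phi_i\zeta_i^2\ge N^{-2}$, \eqref{QD} gives
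$$\max V\ge cN^{-2}e^{-2\nu_N}.$$
On the other hand, choosing $f=(1,\dots,1)$ gives
$$V(x,\sigma)\le Ce^{-2\sigma}\bigl(\sigma-\nu(x)+2\ln N\bigr)^++e^{-9\nu_N/4}.$$
Suppose that $|\sigma-\nu_N|=\ln^2N$ or $\nu(x)=\nu_N+\ln^2N$. Then the first term vanishes unless $\sigma\ge\nu_N+\ln^2N-2\ln N$, so $V=o(N^{-2}e^{-2\nu_N})$. The maximum is therefore interior. Lemma \ref{LemRed}(b) provides $(u_N,v_N)$, and $4E_0=32\pi^2/3$.
\end{proof}

In particular, (c) implies (a) in Theorem \ref{Thm1}.

\section{A priori bounds}\label{SecAp}

In this section $\phi\le0$ in $M$. We consider $(u_\alpha,v_\alpha)\in\cS(\omega_\alpha)$ with $|\omega_\alpha|\ge|\omega|$, and we pass to subsequences freely. If $(u_\alpha)$ is bounded in $L^\infty$, elliptic theory gives $C^{2,\theta}$-bounds. So we assume that
\begin{equation}\label{Blow}
\max_Mu_\alpha\to\infty .
\end{equation}
Theorem \ref{ThmHT} then forces $\omega_\alpha^2\to\omega^2$ and $\max\phi=0$. Let $z_\alpha=qv_\alpha$ and $\phi_\alpha=m_0^2-\omega_\alpha^2-\frac16S_g\le0$. Note that $\Delta_gu_\alpha+h_\alpha u_\alpha=u_\alpha^3$ with $0\le h_\alpha\le m_0^2$.

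We use three facts from \cite[Section 4]{HT}. None of them requires a condition on the phase. The first two rest on Druet, Hebey and V\'etois \cite{DHV1}.

\smallskip(F1) There are finitely many critical points $x_{i,\alpha}$ of $u_\alpha$, their number depending on $\alpha$, such that $d_g(x_{i,\alpha},x_{j,\alpha})u_\alpha(x_{i,\alpha})\ge1$ for $i\ne j$, and $\min_id_g(x_{i,\alpha},\cdot)\,u_\alpha\le C$ in $M$.

\smallskip(F2) Let $x_\alpha$ be critical points of $u_\alpha$, let $d=d_g(x_\alpha,\cdot)$, and let $0<\rho_\alpha\le\rho_0$ with $\rho_0$ small. Assume that
\begin{equation}\label{Iso}
d\,u_\alpha\le C\ \hbox{ in }B_{x_\alpha}(7\rho_\alpha),\qquad\rho_\alpha\sup_{B_{x_\alpha}(6\rho_\alpha)}u_\alpha\to\infty .
\end{equation}
Let $\delta_\alpha=\sqrt8/u_\alpha(x_\alpha)$. Then $\delta_\alpha u_\alpha(\exp_{x_\alpha}(\delta_\alpha\,\cdot))\to U$ in $C^1_{loc}(\R^4)$. Moreover, there are radii $r_\alpha\le\rho_\alpha$ with $r_\alpha/\delta_\alpha\to\infty$ such that
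\begin{equation}\label{Sharp}
u_\alpha+(\delta_\alpha+d)|\nabla u_\alpha|\le C\delta_\alpha(\delta_\alpha+d)^{-2}\quad\hbox{in }B_{x_\alpha}(3r_\alpha).
\end{equation}
If $r_\alpha<\rho_\alpha$, then $r_\alpha$ is a critical point of $s\mapsto s\bar u_\alpha(s)$, where $\bar u_\alpha(s)$ is the mean of $u_\alpha$ on $\partial B_{x_\alpha}(s)$.

\smallskip(F3) There is $\beta\in(0,1]$ such that $z_\alpha\le Cu_\alpha^\beta$ in $M$.

\medskip In \cite{HT} the Pohozaev identity is evaluated up to $o(\delta_\alpha^2|\ln\delta_\alpha|)$. We need the term of order $\delta_\alpha^2$. In the situation of (F2), let $\tilde g=g_{x_\alpha}$, $r=d_{\tilde g}(x_\alpha,\cdot)$ and $\tilde u=u_\alpha/\Lambda_{x_\alpha}$. Computing in the metric $\tilde g$, set
$$\mathcal P_\alpha(\sigma)=\int_{\{r=\sigma\}}\Bigl(\frac\sigma2|\nabla\tilde u|^2-\sigma(\partial_r\tilde u)^2-\tilde u\,\partial_r\tilde u-\frac\sigma4\tilde u^4\Bigr).$$
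We record a direct computation. If $G=r^{-2}+a+R$ with $|R|+r|\nabla R|\to0$ as $r\to0$, then
\begin{equation}\label{PG}
\lim_{\sigma\to0}\int_{\{r=\sigma\}}\Bigl(\frac\sigma2|\nabla G|^2-\sigma(\partial_rG)^2-G\partial_rG\Bigr)=4\pi^2a .
\end{equation}

\begin{lem}\label{LemPoh}
Assume \eqref{Iso}. For each fixed $\tau\in(0,1]$ there are $L_\alpha\to+\infty$ such that
$$\delta_\alpha^{-2}\mathcal P_\alpha(\tau r_\alpha)=\phi_\alpha(x_\alpha)L_\alpha+32\pi^2\kappa(q)\omega^2+O(\tau)+o(r_\alpha^{-2}),$$
where the constant in $O(\tau)$ is independent of $\tau$ and $\alpha$.
\end{lem}

\begin{proof}
Write $\delta=\delta_\alpha$ and $\Omega=\{r<\tau r_\alpha\}$. By conformal covariance,
$$\Delta_{\tilde g}\tilde u+\tilde h\tilde u=\tilde u^3,\qquad\tilde h=\phi_\alpha(x_\alpha)+\omega_\alpha^2z_\alpha(2-z_\alpha)+O(r).$$
We multiply by $X\tilde u+\tilde u$ and integrate over $\Omega$. The tensor $\nabla X-\tilde g$ is $O(r^2)$ and annihilates $\partial_r$, and $\mathrm{div}X=4+O(r^3)$. Let $\nabla^T$ denote the gradient along the spheres $\{r=\mathrm{const}\}$. We get
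$$\mathcal P_\alpha(\tau r_\alpha)=-\int_\Omega\tilde h\tilde u(X\tilde u+\tilde u)+O\Bigl(\int_\Omega r^2|\nabla^T\tilde u|^2+r^3\bigl(|\nabla\tilde u|^2+\tilde u^4\bigr)\Bigr).$$
By \eqref{Sharp}, the terms with $r^3$ and the term $O(r)$ in $\tilde h$ contribute $O(\tau\delta^2)$. Since $U\notin L^2(\R^4)$, an integration by parts gives
$$L_\alpha:=-\delta^{-2}\int_\Omega\tilde u(X\tilde u+\tilde u)=\delta^{-2}\int_\Omega\tilde u^2+O(1)\to+\infty .$$

We turn to the tangential term. Let $\eta$ be a cutoff at scale $r_\alpha$, equal to $1$ for $d\le2r_\alpha$ and to $0$ for $d\ge3r_\alpha$. By \eqref{Sharp},
$$|P(\eta u_\alpha)-\eta u_\alpha^3|\le C\delta d^{-2}+C\delta r_\alpha^{-4}\mathbf 1_{\{2r_\alpha\le d\le3r_\alpha\}},$$
and also $\int\eta u_\alpha^3=O(\delta)$ and $\int d\,\eta u_\alpha^3=O(\delta^2)$. We differentiate Green's formula at a point $y\in\Omega$ with $r=r(y)\ge\delta$. For $d(y')\le r/4$ we use $|\nabla_y\Gamma(y',y)-\nabla_y\Gamma(x_\alpha,y)|\le Cd(y')r^{-4}$. Elsewhere we use $\eta u_\alpha^3\le C\delta^3d^{-6}$. This gives
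$$\nabla u_\alpha(y)=c_\alpha\nabla_y\Gamma(x_\alpha,y)+O\bigl(\delta^2r^{-4}+\delta r^{-1}+\delta r_\alpha^{-3}\bigr),\qquad c_\alpha=O(\delta).$$
By \eqref{Mass}, $|\nabla^T\Gamma(x_\alpha,\cdot)|\le C/r$, and we have $|\nabla\Lambda_{x_\alpha}|\le Cr$. So $|\nabla^T\tilde u|$ obeys the same bound as the error term above. Hence, for $R\ge1$,
$$\int_{\Omega\cap\{r\ge R\delta\}}r^2|\nabla^T\tilde u|^2\le C\delta^2(R^{-2}+\tau^4).$$
The integral over $\{r\le R\delta\}$ is $o(\delta^2)$, because $U$ is radial. Taking $R=1/\tau$, we see that the tangential term is $(O(\tau)+o(1))\delta^2$.

It remains to treat the coupling term. In $B_{x_\alpha}(3r_\alpha)$ we have $(\Delta_g+m_1^2)z_\alpha\le C\delta(\delta+d)^{-3}$, and the Green potential of the right-hand side is $O(\delta/(\delta+d))$. On the boundary, $z_\alpha\le C(\delta r_\alpha^{-2})^\beta$ by (F3). The maximum principle gives
\begin{equation}\label{Estz}
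z_\alpha\le\frac{C\delta}{\delta+d}+C(\delta r_\alpha^{-2})^\beta\quad\hbox{in }B_{x_\alpha}(3r_\alpha).
\end{equation}
Since $(\delta/r_\alpha)^\beta\ln(r_\alpha/\delta)\to0$, it follows that for $R\geq1$
$$\delta^{-2}\int_{\Omega\cap\{r\ge R\delta\}}z_\alpha\tilde u\,|X\tilde u+\tilde u|\le\frac CR+o(r_\alpha^{-2}).$$
If $r_\alpha\to0$, the whole coupling term is therefore $o(\delta^2r_\alpha^{-2})$. In this case constants are $o(r_\alpha^{-2})$ too, and the lemma follows. If $r_\alpha\ge c>0$, then by \eqref{Estz} and elliptic theory, $z_\alpha(\exp_{x_\alpha}(\delta\,\cdot))$ converges locally uniformly to a decaying solution of the equation in Lemma \ref{LemZ}, that is, to $Z$. By the tail estimate above and \eqref{IdZ},
$$-\delta^{-2}\int_\Omega z_\alpha(2-z_\alpha)\tilde u(X\tilde u+\tilde u)\to32\pi^2\kappa(q),$$
and the lemma follows again.
\end{proof}

\begin{lem}\label{LemH}
Assume \eqref{Iso} and $r_\alpha\to0$. Then $r_\alpha=\rho_\alpha$ for large $\alpha$, and
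$$\frac{r_\alpha^2}{\sqrt8\delta_\alpha}u_\alpha\bigl(\exp_{x_\alpha}(r_\alpha y)\bigr)\to|y|^{-2}+H(y)\quad\hbox{in }C^1_{loc}(B_0(3)\setminus\{0\}),$$
where $H$ is harmonic in $B_0(3)$ and $H(0)\le0$.
\end{lem}

\begin{proof}
By (F2), the rescaled functions are $O(|y|^{-2})$, and their Laplacians converge to $4\pi^2$ times the Dirac mass at $0$. This gives the convergence. For a Euclidean harmonic function, the integral in \eqref{PG} does not depend on $\sigma$. Hence $r_\alpha^2\delta_\alpha^{-2}\mathcal P_\alpha(r_\alpha)\to32\pi^2H(0)$. Since $\phi_\alpha\le0$, Lemma \ref{LemPoh} yields $H(0)\le0$. If $r_\alpha<\rho_\alpha$ along a subsequence, then $s=1$ is a critical point of $s^{-1}+H(0)s$. This means $H(0)=1$, a contradiction.
\end{proof}

\begin{lem}\label{LemMain}
Under \eqref{Blow}, there are $N\ge1$, distinct points $x_1,\dots,x_N\in\Sigma$ and numbers $\xi_1,\dots,\xi_N>0$ such that, along a subsequence, $\int_Mu_\alpha^4\to4NE_0$, and
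\begin{equation}\label{Bal}
A(x_i)+\sum_{j\ne i}\frac{\xi_j}{\xi_i}\Gamma(x_i,x_j)\le\kappa(q)\omega^2\qquad\hbox{for all }i .
\end{equation}
\end{lem}

\begin{proof}
We first show, following the scheme of \cite{DHV1,HT}, that the points in (F1) stay apart. Suppose that their least distance $d_\alpha=d_g(x_{1,\alpha},x_{2,\alpha})$ tends to $0$, and let $\hat u_\alpha=d_\alpha u_\alpha(\exp_{x_{1,\alpha}}(d_\alpha\,\cdot))$. The rescaled points converge to a $1$-separated set $\mathcal Y\subset\R^4$, which contains $0$ and a unit vector $e$. By (F1), $\hat u_\alpha$ is locally bounded away from $\mathcal Y$, and its value at each rescaled point is bounded below. Call a point of $\mathcal Y$ singular if \eqref{Iso} holds there with $\rho_\alpha=d_\alpha/16$. Near the other points $\hat u_\alpha$ is bounded.

If no point is singular, $\hat u_\alpha$ converges in $C^1_{loc}$ to a positive solution of $\Delta u=u^3$ in $\R^4$ with two critical points. This is impossible, since all such solutions are translates of some $U_\delta$ \cite{CGS}. If some point is singular, Lemma \ref{LemH} and the Harnack inequality show that $\hat u_\alpha\to0$ locally uniformly away from the singular points. Hence all points of $\mathcal Y$ are singular. Normalized at a point outside $\mathcal Y$, the $\hat u_\alpha$ converge to a positive harmonic function $G$ in $\R^4\setminus\mathcal Y$. By Lemma \ref{LemH}, near each $y_0\in\mathcal Y$ we have $G=c_{y_0}|y-y_0|^{-2}+H_{y_0}$, with $c_{y_0}>0$ and $H_{y_0}(y_0)\le0$. But the maximum principle gives $G\ge c_0|y|^{-2}+c_e|y-e|^{-2}$, so $H_0(0)>0$. This is a contradiction.

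The points in (F1) are thus bounded in number and have distinct limits. Fix a small $\rho>0$, and keep the points $x_{i,\alpha}\to x_i$, $1\le i\le N$, at which \eqref{Iso} holds with $\rho_\alpha=\rho$. Then $u_\alpha$ is locally bounded away from $x_1,\dots,x_N$, and $N\ge1$ by \eqref{Blow}. By Lemma \ref{LemH}, the radii $r_{i,\alpha}$ have positive limits. Since $(\Delta_g+m_0^2)u_\alpha\ge u_\alpha^3$, Green's formula gives $u_\alpha\ge c\delta_{i,\alpha}$ in $M$ for each $i$. Comparing with \eqref{Sharp}, we may assume that $\delta_{i,\alpha}/\delta_{1,\alpha}\to\xi_i\in(0,\infty)$. By \eqref{Sharp} and the Harnack inequality,
$$u_\alpha\le C\sum_iU_{\delta_{i,\alpha}}\bigl(d_g(x_{i,\alpha},\cdot)\bigr)\quad\hbox{in }M .$$
Together with (F2), this gives $\int u_\alpha^4\to4NE_0$. Together with (F3) and $z_\alpha\le1$, it gives $z_\alpha u_\alpha/\delta_{1,\alpha}\to0$ in $L^1$. Passing to the limit in \eqref{Syst2}, we find that
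$$\frac{u_\alpha}{\sqrt8\,\delta_{i,\alpha}}\to\sum_j\frac{\xi_j}{\xi_i}\Gamma(x_j,\cdot)\quad\hbox{in }C^1_{loc}(M\setminus\{x_1,\dots,x_N\}).$$

We apply Lemma \ref{LemPoh} at $x_{i,\alpha}$. Its left-hand side converges and $L_\alpha\to\infty$, so $\phi(x_i)=0$, that is, $x_i\in\Sigma$. The logarithmic term in \eqref{Mass} then vanishes at $x_i$. We drop the nonpositive term $\phi_\alpha(x_{i,\alpha})L_\alpha$, let $\alpha\to\infty$, and then let $\tau\to0$. By \eqref{Mass} and \eqref{PG}, the left-hand side tends to $32\pi^2$ times the left-hand side of \eqref{Bal}. This proves \eqref{Bal}.
\end{proof}

\begin{proof}[Proof of the bounds in Theorems \ref{Thm1} and \ref{Thm2}]
Assume $\phi\le0$. By Lemma \ref{LemMain}, every sequence in $\widehat\cS(\omega)$ has a subsequence along which $\int u_\alpha^4$ is bounded. The equations give $\int|\nabla u_\alpha|^2\le\int u_\alpha^4$ and $\|z_\alpha\|_{H^1}\le C\|u_\alpha\|_4^2$. So (a) implies (b) in Theorem \ref{Thm1}. Clearly (b) implies (c), and (c) implies (a) by Section \ref{SecBlow}.

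If moreover $A>\kappa(q)\omega^2$ on $\Sigma$, then \eqref{Bal} is impossible because $\Gamma>0$. So \eqref{Blow} cannot occur, and Theorem \ref{Thm2}(a) follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
If $\max\phi<0$, then $\omega$ is stable by Theorem \ref{ThmHT}. If $\max\phi>0$, it is unstable by Theorem \ref{Thm1}. Suppose that $\max\phi=0$. If $\omega\ne0$, Theorem \ref{Thm1} shows that $\cS(\omega')$ is unbounded whenever $|\omega'|<|\omega|$, so $\omega$ is unstable. If $\omega=0$ and $(M,g)$ is not a round sphere, Lemma \ref{LemPos} and Theorem \ref{Thm2}(a) bound the solutions uniformly over all phases, so $\omega$ is stable. If $\omega=0$ and $(M,g)$ is a round sphere, the first equation in \eqref{Syst} is the Yamabe equation, whose positive solutions on the sphere are unbounded in $L^\infty$.
\end{proof}

The strategy of this section, which reduces the problem to isolated simple blow-up points and then compares a Pohozaev identity with the sign of a mass, is due to Schoen. For scalar Yamabe-type equations in dimension four it was carried out by Druet \cite{Dru}, Li and Zhang \cite{LZ} and Marques \cite{Mar}. The term $\kappa(q)\omega^2$ in \eqref{Bal} is specific to the coupled system.

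\end{document}
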